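# Searching for supersymmetry with exactly flat efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct selections for top or bottom quarks plus missing energy whose parton-level signal efficiency is exactly constant. Once the momentum released in the decay exceeds a chosen value $p_0$, the efficiency in the $tt$ and $bb$ channels does not depend on the masses, the production mechanism, the parton distributions or the initial-state radiation. It can also be made independent of the spin of the new particles. In the mixed $tb$ channel of squark decays the relative deviation is at most $(m_t/2p_0)^4$. We find the strongest veto and the smallest background variance that flatness allows in our variable, and give flat event weights that remove all events with small $m_{T2}$. A single limit curve then applies to all these models.

## 1 Introduction

Natural supersymmetry predicts light stops and sbottoms that decay to higgsinos, giving $tt$, $tb$ and $bb$ final states with missing energy. LHC searches exclude stops up to about 1.2 TeV, and a combination of the three channels is projected to reach 2 TeV at high luminosity [2]. Such limits are tied to a simulated signal. Carrying them over to another spectrum, spin or production mechanism takes new simulations or efficiency maps [3, 4].

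Schlaffer, Spannowsky and Weiler [1], building on [5], proposed to ease this problem with a search whose efficiency is flat. They combined top taggers of varying radius with dimensionless cuts. The resulting flatness is approximate and was established by simulation of one model. According to their Table 2, their four kinematic cuts retain 14% of the reconstructed signal at the lightest benchmark and 31% at the heaviest.

Other methods remove part of the model dependence. Classifiers can be trained to be uniform in chosen variables on a given sample [6, 7]. Salam and Slade designed cuts on a fully visible Higgs decay whose acceptance is independent of the Higgs transverse momentum when the latter is small [8]. Kawabata et al. found weights whose mean is independent of the velocity of a scalar or unpolarized parent, but depends on its mass [9]. Closest to our work, Matchev and Park projected pair-production events on the axis perpendicular to the recoil [10] (see also [11]). For massless daughters their variable $M_{CT\perp}$ has a universal shape, apart from a bin at zero whose population depends on the production. We know of no earlier missing-energy selection whose efficiency is exactly independent of both masses and production.¹

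In this paper we construct such selections. Let $p$ be the daughter momentum in the parent rest frame, and $g$ the magnitude of the missing momentum along the axis of [10]. We establish the following for all signals with $p\ge p_0$.

1. For any $0<\epsilon<1$ there is a cut with efficiency exactly $\epsilon$ for scalar parents that rejects all events with $g<(1-\epsilon)p_0$. No flat cut on $g$ has a wider veto. Explicit flat cuts also exist for any spin.
2. For any spin and any $M_0<\sqrt2\,p_0$ there is an event weight with signal mean exactly one that vanishes whenever $m_{T2}\le M_0$.
3. For scalars, unequal decays and a mismeasured axis spoil flatness only at second order.
4. For scalars and any background falling at least as fast as $g^{-2}$, flatness costs at most a factor 2.04 in the significance that can be guaranteed using $g$. For a $g^{-5}$ background the factor is 1.16.

Section 2 specifies the signal and background. Section 3 derives these results, and Section 4 discusses their scope. The work is analytic throughout.

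¹ *We use three known tools: the box-shaped spectrum of an isotropic two-body decay (see e.g. [9, 12]), unbiased estimation of truncation parameters by differentiation [13], and Markov's solution of the moment problem for bounded densities [14].*

## 2 Event model

### 2.1 Signal and parameter space

Two parents of mass $M$ and spin at most $J$ are produced together with a visible recoil of transverse momentum $\mathbf U$. Parent $i$ has four-velocity $u_i$. It decays to an invisible particle of mass $m_\chi$ and a visible one of mass $m_i$ and momentum $k_i$. In the parent frame the visible daughter has energy $E_i$ and momentum $p_i$. We make three assumptions.

- The parents are narrow, so production and decay factorize, and the event contains no other invisible particles.
- The two reconstructed candidates carry the momenta $k_1$ and $k_2$. All other visible momentum belongs to the recoil.
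- The probability of tagging a candidate is a known function of its momentum, nonzero wherever we keep events. Each event is weighted by the inverse of its tagging probability.

We assume nothing about the distribution of $u_1$, $u_2$, the recoil or the joint spin state. Averages $\langle\cdot\rangle$ are taken over the decay angles at a fixed production configuration. An identity that holds for every configuration holds for every cross section, parton distribution and collider energy.

A signal is *symmetric* if $m_1=m_2$, so that $p_1=p_2\equiv p$. This covers $tt$ and $bb$. In the mixed channel, with degenerate higgsinos and a massless $b$ quark,

$$
E_b=p_b=\frac{M^2-m_\chi^2}{2M},\qquad E_t=E_b+\frac{m_t^2}{2M},\qquad p_t^2=E_t^2-m_t^2 . \tag{1}
$$

An event weight $w$ is *flat* if $\langle w\rangle$ takes the same value for all symmetric signals with $p\ge p_0$ and all production configurations. A *cut* is a weight with $0\le w\le1$, read as the probability of keeping the event.

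### 2.2 Background

We distinguish two kinds of background.

- **Top pairs.** Suppose the two candidates come from different top quarks and all missing momentum comes from the top decays. For on-shell tops and ideal measurement, $m_{T2}\le m_t$, where $m_{T2}$ [15] is evaluated with zero test mass.
- **Backgrounds without an endpoint**, such as $Z+$jets, $W+$jets and $t\bar tZ$. We describe the total background by its spectrum $B(g)$ in the variable defined below, counting each event with the square of its tagging weight. Our sensitivity bound assumes only that $g^2B(g)$ is non-increasing above the trigger threshold.

## 3 Analysis

### 3.1 Reconstruction

The candidates can be found as in [1]. We then form $\mathbf U=-(\mathbf k_{1T}+\mathbf k_{2T}+\mathbf p_T^{\rm miss})$ and choose a transverse unit vector $\mathbf n\perp\mathbf U$. If $\mathbf U=0$ we choose it at random. In either case $\mathbf n$ is independent of the decay angles. Define

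$$
x_1=\mathbf k_1\cdot\mathbf n,\qquad x_2=-\mathbf k_2\cdot\mathbf n,\qquad g=|\mathbf p_T^{\rm miss}\cdot\mathbf n|=|x_1-x_2| .
$$

Momentum conservation gives $\mathbf u_1\cdot\mathbf n=-\mathbf u_2\cdot\mathbf n\equiv s$. Write $k_i=E_iu_i+p_i\ell_i$, where $\ell_i$ is a unit spacelike vector orthogonal to $u_i$. The part of $(0,\mathbf n)$ orthogonal to $u_i$ has length $c=\sqrt{1+s^2}$. Therefore

$$
x_i=E_i\,s+p_i\,c\,z_i,\qquad -1\le z_i\le1, \tag{2}
$$

where $z_i$ is the cosine of a decay angle in the frame of parent $i$.

For scalars the $z_i$ are independent and uniform. For spin at most $J$, the joint angular distribution contains spherical harmonics of degree at most $2J$ on each side, whatever the polarizations and spin correlations. After the azimuthal integrations it is a polynomial of degree at most $2J$ in each $z_i$.

For a symmetric signal, $(x_1,x_2)$ thus fills a square $[L,R]^2$ of side $\Delta=2pc\ge2p$. Its density $P(x_1,x_2)$ is a polynomial of degree at most $2J$ in each variable. The density of $g$ is

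$$
S(g)=\int_L^{R-g}\big[P(x+g,x)+P(x,x+g)\big]\,dx ,\qquad 0\le g\le\Delta, \tag{3}
$$

which is a polynomial of degree at most $4J+1$. For scalars, $S(g)=2(\Delta-g)/\Delta^2$.

Every signal with $p\ge p_0$ is therefore a polynomial on the whole interval $0\le g\le2p_0$. It follows that $\langle w\rangle=\epsilon$ for any weight $w(g)$ with

$$
w=\epsilon\ \text{ for } g>2p_0,\qquad \int_0^{2p_0}\big(w-\epsilon\big)\,g^l\,dg=0\ \text{ for } l=0,\dots,4J+1 . \tag{4}
$$

For scalars these conditions are also necessary. Put

$$
\Psi(g)=\int_0^g(g-\tau)\,w(\tau)\,d\tau ,\qquad\text{so that}\qquad \langle w\rangle=\frac{2\Psi(\Delta)}{\Delta^2}. \tag{5}
$$

Every $\Delta\ge2p_0$ occurs, so flatness requires $\Psi(\Delta)=\epsilon\Delta^2/2$ on that range. Differentiating twice gives $w=\epsilon$ there. Matching $\Psi$ and $\Psi'$ at $2p_0$ gives the two moment conditions.

In particular, only a constant function of $g$ is flat for all $p>0$. The scale $p_0$ cannot be avoided, although it can be chosen freely.

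### 3.2 Analysis cuts

We give three flat selections. They are alternatives, and any one of them replaces the kinematic cuts of [1].

**1. One window, for scalars.** The cut

$$
f(g)=\begin{cases}1,& |g-p_0|<\epsilon p_0,\\ \epsilon,& g>2p_0,\\ 0,&\text{otherwise}\end{cases} \tag{6}
$$

has efficiency exactly $\epsilon$. Indeed, the window has length $2\epsilon p_0$ and centre $p_0$, which is (4) for $J=0$. For example, $p_0=450$ GeV and $\epsilon=1/3$ remove all events with $g<300$ GeV and keep one third of every signal with $p\ge450$ GeV.

No flat cut on $g$ with efficiency $\epsilon$ has a wider veto. Suppose such a cut vanishes below $g_0$. By (4), its integral over $[0,2p_0]$ is $2\epsilon p_0$ and its centroid there is $p_0$. Since it is bounded by one, the centroid is at least $g_0+\epsilon p_0$. Hence

$$
g_0\le(1-\epsilon)\,p_0 ,
$$

with equality only for (6).

Other event information can add little at the same veto. For $p=p_0$ and $s=0$, only a fraction $(1+\epsilon)^2/4$ of the signal has $g>(1-\epsilon)p_0$. So no cut with this veto, flat or not, can guarantee more than $\epsilon+(1-\epsilon)^2/4$.

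**2. Several windows, for any spin.** Let $N=2J+1$ and $v=g/p_0-1$. Let $\xi_1<\dots<\xi_N$ be the zeros of the Jacobi polynomial $P_N^{(-\epsilon,\epsilon)}$, and put $\zeta_j=-\xi_{N+1-j}$. Keep all events with $v$ in one of the windows $[\zeta_j,\xi_j]$, and a fraction $\epsilon$ of those with $g>2p_0$. This cut has efficiency exactly $\epsilon$ for all spins up to $J$.

To verify (4) we follow Markov's method [14]. The discontinuity across $[-1,1]$ gives

$$
G(v)\equiv\Big(\frac{v+1}{v-1}\Big)^{\epsilon}=1+\frac{\sin\pi\epsilon}{\pi}\int_{-1}^1\Big(\frac{1+\tau}{1-\tau}\Big)^{\epsilon}\frac{d\tau}{v-\tau}.
$$

The $N$-point Gauss rule for this weight function has nodes $\xi_j\in(-1,1)$ and positive coefficients, and is exact up to degree $2N-1$ [16]. It yields

$$
G_N(v)=1+\sum_j\frac{\lambda_j}{v-\xi_j},\qquad\lambda_j>0,\qquad G_N-G=O(v^{-2N-1}) .
$$

Because $\lambda_j>0$, the function $G_N$ has one zero to the left of $\xi_1$ and one between each pair of adjacent poles.

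Since $G(v)G(-v)=1$, the rational function $G_N(v)G_N(-v)-1$ is $O(v^{-2N-1})$. Its denominator has degree $2N$, so it vanishes identically. The zeros of $G_N$ are therefore the $\zeta_j$, and the windows are disjoint and lie in $(-1,1)$. Taking logarithms of $G_N$ and $G$ gives

$$
\sum_j\int_{\zeta_j}^{\xi_j}\frac{d\tau}{v-\tau}=\epsilon\int_{-1}^1\frac{d\tau}{v-\tau}+O(v^{-2N-1}).
$$

Expanding in $1/v$ shows that the moments agree up to degree $2N-1=4J+1$, as required.

For $J=1/2$ there are two windows of width $\epsilon$, centred at $v=\pm\sqrt{(4-\epsilon^2)/12}$. This single cut has the same efficiency for stops and for fermionic top partners.

**3. An $m_{T2}$ veto, for any spin.** Define

$$
C=e_1e_2-x_1x_2,\qquad e_i=\sqrt{m_i^2+x_i^2}.
$$

In the notation of [10], $M_{CT\perp}^2=m_1^2+m_2^2+2C$. Choose $M_0^2<C_1<2p_0^2$. Let $\Theta$ be a smooth function of $C$ that rises from zero for $C\le M_0^2$ to one for $C\ge C_1$. It is also smooth in $x_1,x_2$, because $C=0$ wherever an $e_i$ vanishes. With $N=2J+1$, set

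$$
w=\frac{(-1)^N}{(2N)!}\,\partial_1^N\partial_2^N\Big[(x_1-x_2)^{2N}\,\Theta\Big]. \tag{7}
$$

We claim that $\langle w\rangle=1$ for all spins up to $J$, and that $w=0$ whenever $m_{T2}\le M_0$.

*Flatness.* At the corners $z_1=-z_2=\pm1$, Eq. (2) gives $e_i=E_ic+p_is\,z_i$, and hence

$$
C=E_1E_2+p_1p_2\ge2p_0^2 \tag{8}
$$

for every $s$. So $\Theta=1$ near the corners $(L,R)$ and $(R,L)$.

Setting $\Theta\equiv1$ in (7) gives $w\equiv1$. Thus $1-w$ is proportional to $\partial_1^N\partial_2^N\Phi$, where $\Phi=(x_1-x_2)^{2N}(1-\Theta)$. Integrate this against $P$ by parts, $N$ times in each variable. Since $\partial_1^NP=\partial_2^NP=0$, only corner terms survive. They contain $\partial_1^a\partial_2^b\Phi$ with $a,b\le N-1$.

These derivatives vanish at $(L,R)$ and $(R,L)$, because $\Phi$ is zero nearby. They vanish at $(L,L)$ and $(R,R)$, because $\Phi$ has a zero of order $2N$ on the diagonal. Hence $\langle1-w\rangle=0$.

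*Veto.* If $m_{T2}\le M_0$, the missing momentum can be split as $\mathbf q_1+\mathbf q_2$ with both transverse masses at most $M_0$. By the Cauchy–Schwarz inequality, dropping the transverse components orthogonal to $\mathbf n$ cannot increase a transverse mass.

Let $K=(\mathbf k_1+\mathbf q_1)\cdot\mathbf n=-(\mathbf k_2+\mathbf q_2)\cdot\mathbf n$ and $K_0=\sqrt{M_0^2+K^2}$. The projected mass conditions read $e_i+|K-x_i|\le K_0$, which implies $0\le e_i\pm x_i\le K_0\pm K$. Therefore

$$
C=\tfrac12\big[(e_1+x_1)(e_2-x_2)+(e_1-x_1)(e_2+x_2)\big]\le K_0^2-K^2=M_0^2 ,
$$

and $w=0$. For $p_0>m_t/\sqrt2$ we may take $M_0=m_t$. This removes the top-pair background of Section 2.2 event by event.

A cut on $C$ could not achieve this. For $bb$ events from scalars, $C>0$ has probability $1/(2c^2)$, which tends to zero at large boost.

The flatness proof uses only smoothness and the behaviour of $\Theta$ at two corners. We may therefore also make $\Theta$ vanish for $|x_i|\le x_{\min}$, provided it stays equal to one near those corners. In the $bb$ channel they satisfy $|x_i|\ge p/(2c)\ge pM/E_{\rm cm}$, because $2Mc\le E_{\rm cm}$. For $M=1$ TeV, $m_\chi=300$ GeV and $E_{\rm cm}=13$ TeV this bound is 35 GeV. A jet threshold of 20 GeV then causes no bias at all.

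### 3.3 Results

We now specialize to scalar parents and normalize all weights to $\langle w\rangle=1$.

**Unequal decays.** Every weight considered here has the form (7) with $N=1$. For a function of $g$ we take $\Theta=2\Psi(g)/g^2$, which equals one for $g\ge2p_0$.

The weights of items 1 and 3 have $0\le\Theta\le1$. For item 3 this holds by construction. For $w=f/\epsilon$, positivity gives $\Psi\ge0$. The function $g^2/2-\Psi$ has double zeros at $0$ and $2p_0$ and is successively convex, concave and convex between them, so it is nonnegative.

Let $x_i$ be uniform on an interval $[L_i,R_i]$ of half-width $h_i$, and let $d$ be the difference of the two centres. Suppose $\Theta=1$ at the corners $(R_1,L_2)$ and $(L_1,R_2)$. Integrating (7) over the rectangle gives

$$
\langle w\rangle-1=\frac{(d+h_1-h_2)^2\,[1-\Theta(R_1,R_2)]+(d-h_1+h_2)^2\,[1-\Theta(L_1,L_2)]}{8h_1h_2}.
$$

Whenever $|1-\Theta|\le1$, this implies

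$$
|\langle w\rangle-1|\le\frac{d^2+(h_1-h_2)^2}{4h_1h_2}. \tag{9}
$$

If $\Theta\le1$, the deviation is also nonnegative.

**The $tb$ channel.** Let $p_t\ge p_0$ and $a=E_t-E_b=m_t^2/2M$. Then $d=as$ and $h_i=p_ic$. Since $M\ge E_t+p_t$, we have $a\le(E_t-p_t)/2$, and so

$$
p_b-p_t=(E_t-p_t)-a\ge a .
$$

The two corners $z_1=-z_2$ thus have $g\ge(p_t+p_b-a)c\ge2p_0$, and (8) holds there too. Equation (9) applies and gives

$$
|\langle w\rangle-1|\le\frac{a^2+(p_b-p_t)^2}{4p_tp_b}\le\frac{(E_t-p_t)^2}{4p_t^2}\le\Big(\frac{m_t}{2p_t}\Big)^4 . \tag{10}
$$

The table evaluates the first bound at the benchmark masses of [1], with $m_\chi=300$ GeV and $m_t=173$ GeV. It applies for any $p_0$ below the decay momenta of the channels included.

| $M$ [GeV] | $p_b$ [GeV] | $p_t$ [GeV] | Efficiency of cuts 3–6 in [1] | Our deviation, $bb$ and $tt$ | Our deviation, $tb$ |
|---|---|---|---|---|---|
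| 350 | 46 | closed | 14% | 0 | closed |
| 550 | 193 | 137 | 15% | 0 | $<3.8\times10^{-2}$ |
| 900 | 400 | 379 | 24% | 0 | $<1.2\times10^{-3}$ |
| 1400 | 668 | 656 | 31% | 0 | $<1.5\times10^{-4}$ |

The efficiencies of [1] refer to showered events, with $M$ the common soft mass, whereas our entries are at parton level. The cuts of [1] are not flat at parton level either. Take $bb$ events with $\mathbf U=0$ and let the transverse boost of the parents grow. The missing momentum becomes antiparallel to the harder candidate with probability tending to one. The efficiency of their cut $\Delta\phi<0.9\pi$ on this angle then tends to zero.

**Mismeasurement.** Consider a symmetric signal and a weight that depends on $g$. Let the axis be misaligned, so that $U_n=\mathbf U\cdot\mathbf n\ne0$, and let $\mathbf p_T^{\rm miss}\cdot\mathbf n$ have an additive error $r$. Assume that both are independent of the decay angles.

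Apply (9) to the invisible momenta, whose rest-frame energy is $E_\chi$. With $s_i=\mathbf u_i\cdot\mathbf n$ we have $s_1+s_2=-U_n/M$, and so

$$
|d|\le E_\chi|U_n|/M+|r|,\qquad |h_1-h_2|\le p\,|U_n|/M,\qquad h_i\ge p .
$$

Since $E_\chi+p\le M$, the sum $|d|+|h_1-h_2|$ is at most $D=|U_n|+|r|$. The corners $(R_1,L_2)$ and $(L_1,R_2)$ have $g\ge2p-D$. Hence

$$
|\langle w\rangle-1|\le(D/2p)^2\qquad\text{if } p\ge p_0+D/2 . \tag{11}
$$

For $D=100$ GeV and $p=450$ GeV this is below 1.3%.

**Sensitivity.** A symmetric signal of $N_S$ events shifts the weighted count $T=\sum w$ by $N_S$ on average. The background variance is $V=\int w^2B\,dg$. For large counts and a known background, the significance is $N_S/\sqrt V$.

Put $y=1-g/2p_0$ and $\beta(y)=2p_0B(g)$. Below a trigger threshold, which must be less than $2p_0$, set $1/\beta=0$. Let $I=\int_0^1dy/\beta$. An overbar denotes the average under the density $1/(I\beta)$ on $[0,1]$, and $\sigma^2$ is the variance of $y$ under this density.

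Conditions (4) read $\int_0^1w\,dy=1$ and $\int_0^1yw\,dy=1/2$. The flat weight of least variance is

$$
w_*=\frac1{I\beta(y)}\Big[1+\frac{(\frac12-\bar y)(y-\bar y)}{\sigma^2}\Big]\ \text{ for } g<2p_0,\qquad w_*=1\ \text{ for } g>2p_0 . \tag{12}
$$

It satisfies both conditions. Any other flat weight differs from it by a function orthogonal to $1$ and $y$, and hence to $\beta w_*$. That difference can only add to $V$.

Now consider any weight $w(g)$, flat or not, whose mean is at least one for all signals with $p\ge p_0$. The signal with $p=p_0$ and $s=0$ has density $2y$. The Cauchy–Schwarz inequality therefore gives

$$
V\ge V_0=\frac{1}{4I\,\overline{y^2}} .
$$

Here $V_0$ is the variance of the signal-over-background weight tuned to that one signal. Inserting (12), we find

$$
\frac{V_*}{V_0}=\overline{(1-2y)^2}\;\frac{\overline{y^2}}{\sigma^2}+\frac1{V_0}\int_{2p_0}^\infty B\,dg . \tag{13}
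$$

The first factor is at most one. The density $1/(I\beta)$ is non-increasing, so it is a mixture of uniform densities on intervals $[0,l]$ with $l\le1$. This gives $\bar y\le1/2$ and $\bar y^2\le\frac34\overline{y^2}$, and hence $\overline{y^2}/\sigma^2\le4$.

Monotonicity of $g^2B$ bounds the tail integral by $\beta(0)$. It also gives $1/\beta(y)\le(1-y)^2/\beta(0)$, from which $\beta(0)\le\frac2{15}V_0$. Altogether,

$$
\sqrt{V_*/V_0}\le\sqrt{62/15}<2.04 . \tag{14}
$$

For $B\propto g^{-\alpha}$ with $\alpha\ge2$ and no trigger threshold, the averages in (13) are beta integrals, and

$$
\frac{V_*}{V_0}=\frac{2(\alpha^2+\alpha+2)}{(\alpha+1)(\alpha+3)}+\frac{8}{(\alpha-1)(\alpha+1)(\alpha+2)(\alpha+3)}<2 .
$$

At $\alpha=5$ the loss in significance is a factor 1.16.

The weight $w_*$ can be negative, so we must check that (10) and (11) still apply to it. Use units $2p_0=1$. On $[0,1]$, $w_*$ is the non-decreasing function $1/B$ times a non-increasing linear function of $g$. Let $g_1$ be the zero of the linear factor, or $g_1=1$ if it has none in $[0,1]$.

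- The derivative $\Psi'$ rises from zero up to $g_1$ and then falls to $\Psi'(1)=1$. So $\Theta\ge0$.
- For $g_1\le g\le1$ we have $g^2/2-\Psi(g)=\int_g^1(\tau-g)(1-w_*)\,d\tau\ge0$. So $\Theta\le1$ there.
- For $g<g_1$, write $w_*(\tau)=(g_1-\tau)\,m(\tau)$ on $[0,g_1)$, where $m$ is non-decreasing. Then $\Psi(g)/\Psi(g_1)$ is the average of the non-increasing function $\max(g-\tau,0)/(g_1-\tau)$ under the measure $(g_1-\tau)^2m\,d\tau$. By Chebyshev's integral inequality it is at most its value for constant $m$, which is below $3g^2/2g_1^2$. So $\Theta\le3/2$.

Hence $|1-\Theta|\le1$, as required.

**Recasting.** Let $\mathcal L$ be the integrated luminosity. The signal contribution to the mean of $T$ is

$$
\mathcal L\sum\sigma\times{\rm BR},
$$

summed over all parents and channels with decay momenta above $p_0$. The $tt$ and $bb$ terms are exact, and the $tb$ term is accurate to (10). If these channels saturate the widths, the branching ratios drop out to the same accuracy, and $T$ measures $\sigma_{\tilde t_1}+\sigma_{\tilde t_2}+\sigma_{\tilde b_1}$.

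For the cuts of items 1 and 2, channels below $p_0$ can only add events, so omitting them is conservative. An experiment can therefore publish one upper limit as a function of $p_0$. To test a model against it, one needs only its cross sections, branching ratios and decay momenta.

## 4 Final remarks

The approximate flatness found in [1] can be made exact for the kinematic selection. The reason is that every signal is a low-degree polynomial in $g$ below $2p$. Events removed by a veto can then be compensated exactly by events elsewhere in that range. With two windows, the result extends to the fermionic top partners that [1] named as a future application.

We have not simulated these selections, and we do not claim a higher mass reach than [1] or [2]. The bound (14) concerns the significance that can be guaranteed from $g$ over all production mechanisms. A search tuned to one model, or using more variables, can do better on that model. At fixed $p_0$, decays close to threshold are not covered.

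Exactness rests on the assumptions of Section 2.1. Radiation from the decays that escapes the candidates, misassigned candidates and a polarization dependence of the top tagger all give corrections. So do gaps in acceptance: if a fraction $\lambda$ of the signal cannot be tagged at all, the efficiency of a flat cut lies between $\epsilon-\lambda$ and $\epsilon$. Quantifying these effects requires a detector-level study.
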